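\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Div}{\mathcal{D}}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lat}{Lat}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title{Angles, lattices, and isometries of Sedlock algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Truncated Toeplitz operator, model space, Sedlock algebra, invariant subspace, Friedrichs angle, isometry.}

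\begin{abstract}
Garcia, Ross, and Wogen classified the Sedlock algebras of inner functions up to spatial isomorphism. We extend the classification to all nonconstant Schur functions and obtain it from much weaker data. A nonselfadjoint Sedlock algebra is determined, up to spatial isomorphism and adjoints, by the angles between its invariant subspaces. If the spectrum has at least three points, every unitary which sends invariant subspaces to invariant subspaces implements a spatial isomorphism; two points do not suffice. Every surjective linear isometry between Sedlock algebras is spatial up to a unitary factor.
\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disk, $\D^-$ for its closure, and $H^p\subset L^p$ for the Hardy and Lebesgue spaces of $\dD$. A \emph{Schur function} will mean a nonzero element $u$ of the closed unit ball of $H^\infty$. We call $u$ \emph{trivial} if it is a unimodular constant. A nontrivial $u$ is the characteristic function of a completely nonunitary contraction $S_u$ with defect indices $(1,1)$, which acts on a \emph{model space} $\K_u$ \cite{NF}. For inner $u$, this is the compressed shift on $H^2\ominus uH^2$. We set
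\[
b_a(z):=\frac{z-a}{1-\ol a z},\qquad u^\#(z):=\ol{u(\ol z)},
\]
and write $u\sim v$ if $u=\zeta\, v\circ\psi$ for some $\zeta\in\dD$ and some disk automorphism $\psi$.

For an inner function $\Theta$, Sedlock \cite{Sed} found the maximal algebras among Sarason's truncated Toeplitz operators on $\K_\Theta$ \cite{Sar07}. They form a family $\B_\Theta^a$, indexed by $a\in\widehat\C:=\C\cup\{\infty\}$, which consists of commutants of rank-one perturbations of $S_\Theta$ and their adjoints. The same commutants make sense for every nonconstant Schur function, and in that generality they appear in work of Bercovici and Timotin \cite{BT}. We continue to call them \emph{Sedlock algebras}.

Two algebras are \emph{spatially isomorphic}, in symbols $\cong$, if a unitary conjugates one onto the other. Put $\Theta_a:=b_a\circ\Theta$ for $|a|<1$ and $\Theta_a:=b_{1/a}\circ\Theta^\#$ for $|a|>1$. The main theorem of Garcia, Ross, and Wogen \cite{GRW}, which builds on \cite{CGRW}, says that for inner $\Theta_1,\Theta_2$ and $a_1,a_2\notin\dD$,
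\begin{equation}\label{GRW}
\B_{\Theta_1}^{a_1}\cong\B_{\Theta_2}^{a_2}\quad\Leftrightarrow\quad(\Theta_1)_{a_1}\sim(\Theta_2)_{a_2}.
\end{equation}

We prove \eqref{GRW} without the assumption that the functions are inner. More importantly, we show that the operators in the algebras are not needed to reach its conclusion. Let $\Lat\B$ be the lattice of closed invariant subspaces of $\B$. The cosine of the (Friedrichs) \emph{angle} between closed subspaces $M,N$ is
\[
c(M,N):=\|P_MP_N-P_{M\cap N}\|.
\]
Our main result, Theorem \ref{main}, says that there is an angle-preserving bijection from $\Lat\B_{\Theta_1}^{a_1}$ to $\Lat\B_{\Theta_2}^{a_2}$ exactly when the first algebra is spatially isomorphic to the second or to its adjoint. The bijection is not assumed to be continuous, to preserve inclusion, or to come from an operator. Unitary equivalence of the lattices also distinguishes an algebra from its adjoint, and is equivalent to the conditions in \eqref{GRW}. When the spectrum of $(\Theta_1)_{a_1}$ has at least three points, a unitary which merely carries the first lattice \emph{into} the second already conjugates the first algebra onto the second. These statements strengthen \eqref{GRW} even for inner functions. Note that Sedlock algebras need not be reflexive, as $\B^0_{z^n}$ shows for $n\ge2$.

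The paper \cite{GRW} also considers whether isometric isomorphism implies spatial isomorphism. Using a theorem of Cole and Wermer \cite{CW}, it gives a positive answer for finite Blaschke products with distinct zeros. Farenick, Mastnak, and Popov \cite{FMP} later described the linear isometries of the triangular Toeplitz matrices $\B_{z^n}^0$ into the $n\times n$ matrices. Theorem \ref{isom} describes the surjective linear isometries between Sedlock algebras for all nonconstant Schur functions and all parameters.

The angle theorem is in the spirit of Wigner's theorem and its extensions to subspaces \cite{Mol}, although here no two nonzero invariant subspaces are orthogonal. We encode $u$ by a measure $\nu$ on $\D^-$ and show that the angles between small invariant subspaces recover $|1-\ol xy|^{-2}\,d\nu(x)\,d\nu(y)$. The idea that a map preserving such a measure must be a M\"obius map comes from Sullivan's work on Kleinian groups \cite{Sul}.

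\section{Sedlock algebras}

The material in this section is known. We arrange it so that all model spaces lie in the single space $\h:=H^2\oplus L^2$.

\subsection{The model}
For a Schur function $u$, define on $\dD$
\[
E_u:=\{|u|<1\},\qquad w_u:=(|u|^{-2}-1)^{1/2},\qquad \omega_u:=u\oplus uw_u .
\]
The vector $\omega_u$ has length one almost everywhere. Set
\[
\h_u:=H^2\oplus L^2(E_u),\qquad \K_u:=\h_u\ominus\omega_uH^2,\qquad S_u:=P_uM_z|\K_u,
\]
where $P_u$ projects $\h$ onto $\K_u$ and $M_z$ is multiplication by $z$. This is the Sz.-Nagy--Foias model with its second coordinate multiplied by $u/|u|$.

We recall some facts from \cite[Ch.~VI]{NF}. The space $\K_u$ is $M_z^*$-invariant, and it is zero exactly when $u$ is trivial. For nontrivial $u$, both $I-S_uS_u^*$ and $I-S_u^*S_u$ have rank one and norm $1-|u(0)|^2$. The operators $S_u$ and $S_v$ are unitarily equivalent exactly when $v/u$ is a unimodular constant, and $S_u^*$ is unitarily equivalent to $S_{u^\#}$.

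Define a finite positive measure $\nu_u$ on $\D^-$ as follows. In $\D$ it is $\sum(1-|z_n|^2)\delta_{z_n}$, where the $z_n$ are the zeros of $u$ listed with multiplicity. On $\dD$ it is determined by the canonical factorization
\begin{equation}\label{factor}
|u(\lambda)|^2=\prod_n|b_{z_n}(\lambda)|^2\,\exp\Big(-\int_{\dD}\frac{1-|\lambda|^2}{|1-\ol\lambda y|^2}\,d\nu_u(y)\Big).
\end{equation}
This measure determines $u$ up to a unimodular constant. Its support $\sigma(u)$, the \emph{spectrum} of $u$, is the spectrum of $S_u$ \cite[Thm.~VI.4.1]{NF}.

Let $e:=1\oplus0$. For $\lambda\in\D$, and by continuity for $\lambda\in\dD\setminus\sigma(u)$, the vector
\begin{equation}\label{kernel}
k_\lambda^u:=(I-\ol\lambda S_u)^{-1}P_ue=\frac{e-\ol{u(\lambda)}\,\omega_u}{1-\ol\lambda z}
\end{equation}
satisfies $\langle f\oplus g,k_\lambda^u\rangle=f(\lambda)$ for $f\oplus g\in\K_u$. In these two cases, respectively,
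\begin{equation}\label{norms}
\|k_\lambda^u\|^2=\frac{1-|u(\lambda)|^2}{1-|\lambda|^2},\qquad
\|k_\lambda^u\|^2=\int_{\D^-}\frac{d\nu_u(y)}{|1-\ol\lambda y|^2}.
\end{equation}
We write $\xi\otimes\eta$ for the operator $\langle\,\cdot\,,\eta\rangle\xi$. Compressing the identity $I-M_zM_z^*=e\otimes e$ gives, for any Schur functions $\alpha,\beta$,
\begin{equation}\label{Stein}
G-S_\beta GS_\alpha^*=k_0^\beta\otimes k_0^\alpha,\qquad\text{where } G:=P_\beta|\K_\alpha .
\end{equation}
In particular, \emph{two nonzero model spaces are never orthogonal}.

\subsection{Basic spatial isomorphisms}
Write $\B_u$ for the commutant $\{S_u\}'$. If $\psi$ is a disk automorphism, the unitary $U_\psi F:=\sqrt{\psi'}\,(F\circ\psi)$ on $\h$ maps $\K_u$ onto $\K_{u\circ\psi}$, and
\begin{equation}\label{Upsi}
U_\psi S_uU_\psi^*=\psi(S_{u\circ\psi}).
\end{equation}
Hence $u\sim v$ implies $\B_u\cong\B_v$. Since $S_uS_u^*=I-k_0^u\otimes k_0^u$ has least eigenvalue $|u(0)|^2$, we also obtain, for nontrivial $u$,
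\begin{equation}\label{resolvent}
\|b_\lambda(S_u)^{-1}\|=1/|u(\lambda)|,\qquad\lambda\in\D\setminus\sigma(u).
\end{equation}

The antiunitary $F\mapsto F^\#$ maps $\K_u$ onto $\K_{u^\#}$. Thus, for every \emph{hyperbolic isometry} $\psi$, that is, a disk automorphism or the complex conjugate of one, there is a unitary or antiunitary $V_\psi$ on $\h$ such that $V_\psi\K_u=\K_v$ whenever $|v|\circ\psi=|u|$ in $\D$. By \eqref{factor}, this last condition is equivalent to
\begin{equation}\label{push}
\nu_v(\psi(B))=\int_B|\psi'|\,d\nu_u\qquad\text{for all Borel } B\subset\D^-,
\end{equation}
where $|\psi'|$ denotes the local scaling factor of $\psi$.

Now let $\Theta$ be a nonconstant Schur function. For $|a|\le1$ define
\[
S_\Theta^a:=S_\Theta+\frac{a}{1-\ol{\Theta(0)}a}\,k_0^\Theta\otimes M_z^*\omega_\Theta,\qquad\B_\Theta^a:=\{S_\Theta^a\}',
\]
and for $|a|>1$ define $\B_\Theta^a:=(\B_\Theta^{1/\ol a})^*$. For inner $\Theta$ these are the algebras of \cite{Sed,GRW}. If $|a|=1$, then $S_\Theta^a$ is a unitary of multiplicity one. If $|a|<1$, it is unitarily equivalent to $S_{b_a\circ\Theta}$ (see \cite{BL} or \cite[Sect.~2]{LT}). So $\B_\Theta^a$ is a maximal abelian selfadjoint algebra for $a\in\dD$, while
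\begin{equation}\label{reduce}
\B_\Theta^a\cong\B_{\Theta_a}\cong\B_{(\Theta_a)^\#}^*,\qquad a\in\widehat\C\setminus\dD .
\end{equation}

\subsection{Lifts}
A \emph{lift} of $A\in\B_u$ is an operator on $\h_u$ which commutes with $M_z$, leaves $\omega_uH^2$ invariant, and compresses to $A$. By the commutant lifting theorem \cite[Ch.~II]{NF}, $A$ has a lift of norm $\|A\|$. A lift preserves $\bigcap_nz^n\h_u=0\oplus L^2(E_u)$, so it is multiplication by a lower triangular matrix function. Invariance of $\omega_uH^2$ forces this matrix to be
\[
M_{\phi,\eta}:=\begin{pmatrix}\phi&0\\ w_u(\phi-\eta)&\eta\end{pmatrix},\qquad \phi\in H^\infty,\quad \eta,\ w_u(\phi-\eta)\in L^\infty(E_u).
\]
Conversely, each such matrix compresses to an operator $A_{\phi,\eta}\in\B_u$ (compare \cite[Sect.~2]{BT}). We have $A_{\phi,\phi}=\phi(S_u)$ and $A_{\phi_1,\eta_1}A_{\phi_2,\eta_2}=A_{\phi_1\phi_2,\eta_1\eta_2}$, so $\B_u$ is abelian. Moreover, \emph{the operator $A_{\phi,\eta}$ determines $\eta$}. Indeed, a lift of $0$ has range in $\omega_uH^2$, which contains no nonzero vector $0\oplus g$.

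\subsection{Invariant subspaces}
We call $\alpha$ a \emph{divisor} of $u$, and write $\alpha\preceq u$, if $u=\alpha\beta$ where $\alpha,\beta$ are Schur functions and $E_\alpha\cap E_\beta$ is null. Let $\Div(u)$ be the set of divisors of $u$, taken modulo unimodular constants.

The map $\alpha\mapsto\nu_\alpha$ identifies $\Div(u)$ with a set of measures $h\nu_u$. The density $h$ takes values in $\{0,\frac1m,\dots,1\}$ at a zero of multiplicity $m$, in $[0,1]$ on the singular part of $\nu_u|\dD$, and in $\{0,1\}$ on the absolutely continuous part. The order is the pointwise order of densities, so $\Div(u)$ is a lattice. For a Borel set $B$, let $\alpha|B$ be the divisor whose measure is $1_B\nu_\alpha$. The complemented elements of $\Div(u)$ are exactly the divisors $u|B$.

The next result belongs to the theory of regular factorizations \cite{NF,Sic,Vas}. We give a direct proof.

\begin{Proposition}\label{lattice}
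The map $\alpha\mapsto\K_\alpha$ is an order isomorphism of $\Div(u)$ onto $\Lat\B_u^*$.
\end{Proposition}

\begin{proof}
The members of $\Lat\B_u^*$ are the spaces $\h_u\ominus N$, where $N\supset\omega_uH^2$ is closed and invariant under all $M_{\phi,\eta}$. If $\alpha\preceq u$, then $w_\alpha=w_u$ on $E_\alpha$, and it follows that
\[
N_\alpha:=\h_u\ominus\K_\alpha=\omega_\alpha H^2\oplus\big(0\oplus L^2(E_u\setminus E_\alpha)\big)
\]
is such a space. If $\alpha\preceq\beta$, the same observation applied to $\beta$ gives $\K_\alpha\subset\K_\beta$. If $N_\beta\subset N_\alpha$, then $E_\alpha\subset E_\beta$ and $\beta\in\alpha H^2$, so $\alpha\preceq\beta$.

Now take any such $N$. The space $\{g:0\oplus g\in N\}$ is invariant under all bounded $\eta$ for which $w_u\eta$ is bounded. It therefore equals $L^2(E')$ for some $E'\subset E_u$. Since $M_{0,\eta}(f\oplus g)=0\oplus\eta(g-w_uf)$, every $f\oplus g\in N$ satisfies $g=w_uf$ on $E'':=E_u\setminus E'$.

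Let $o$ be outer, with modulus $|u|$ on $E''$ and $1$ elsewhere. Then $f\oplus1_{E''}g=\omega_of/o$. The function $f/o$ lies in $L^2$ and in the Smirnov class, hence in $H^2$. Thus $N=\omega_oN_1\oplus(0\oplus L^2(E'))$ for a closed shift-invariant subspace $N_1\subset H^2$ containing $u/o$. By Beurling's theorem $N_1=\theta H^2$, where $\theta$ divides the inner factor of $u$. So $N=N_{\theta o}$.
\end{proof}

Finally, suppose that $E_\alpha\cap E_\beta$ is null. Then $W_\alpha(f\oplus g):=\omega_\alpha f+(0\oplus\alpha g)$ maps $\h_\beta$ isometrically onto $\h_{\alpha\beta}\ominus\K_\alpha$ and commutes with $M_z$. It sends $e$ to $\omega_\alpha$ and $\omega_\beta$ to $\omega_{\alpha\beta}$. Hence
\begin{equation}\label{split}
\K_{\alpha\beta}=\K_\alpha\oplus W_\alpha\K_\beta,\qquad
k_\lambda^{\alpha\beta}=k_\lambda^\alpha+\ol{\alpha(\lambda)}\,W_\alpha k_\lambda^\beta .
\end{equation}

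\section{Angles between invariant subspaces}

From now on $u$ and $v$ are nontrivial Schur functions. For $\alpha,\beta\in\Div(u)$ write $c(\alpha,\beta):=c(\K_\alpha,\K_\beta)$. By Proposition \ref{lattice} and \eqref{split},
\[
c(\alpha,\beta)=\|P_{\alpha/\gamma}P_{\beta/\gamma}\|,\qquad\text{where }\gamma=\alpha\wedge\beta .
\]
Thus $c(\alpha,\beta)=0$ if and only if $\alpha$ and $\beta$ are comparable. We also see that $c$ is preserved by $\alpha\mapsto u/\alpha$ and by the transposition of $1$ and $u$. Apart from these two symmetries, angle-preserving bijections come from the maps $V_\psi$, unless the lattice is a chain.

\begin{Theorem}\label{angles}
Suppose that $\Phi:\Div(u)\to\Div(v)$ is a bijection with $c(\Phi\alpha,\Phi\beta)=c(\alpha,\beta)$ for all $\alpha,\beta$. Then $u\sim v$ or $u\sim v^\#$.

Suppose also that $\sigma(u)$ has more than one point. Then, after possibly composing $\Phi$ with $\alpha\mapsto u/\alpha$ and interchanging its values at $1$ and $u$, there is a hyperbolic isometry $\psi$ such that $\K_{\Phi\alpha}=V_\psi\K_\alpha$ for all $\alpha\in\Div(u)$.
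\end{Theorem}

We prepare for the proof with three lemmas.

\subsection{Small divisors}
Let $\|\nu\|$ denote the total mass of $\nu$.

\begin{Lemma}\label{small}
If $x\in\dD$ and $\sigma(\alpha)\subset\{y:|y-x|\le\delta\}$, then $\|S_\alpha-xI\|^2\le4\delta^2+4\|\nu_\alpha\|$.
\end{Lemma}

\begin{proof}
Let $F=f\oplus g\in\K_\alpha$ be a unit vector. Then $\|(S_\alpha-xI)F\|\le\|(z-x)F\|$. The arc $|\zeta-x|\le2\delta$ contributes at most $4\delta^2$ to $\|(z-x)F\|^2$. Off this arc, $g=0$ and $|\zeta-y|\ge|\zeta-x|/2$ for $y\in\sigma(\alpha)$. There \eqref{norms} gives
\[
|\zeta-x|^2|f(\zeta)|^2\le|\zeta-x|^2\|k_\zeta^\alpha\|^2\le4\|\nu_\alpha\|.\qedhere
\]
\end{proof}

A sequence of nontrivial Schur functions $\alpha_n$ \emph{shrinks to} $x\in\dD$ if $\|\nu_{\alpha_n}\|\to0$ and $\max\{|y-x|:y\in\sigma(\alpha_n)\}\to0$. It shrinks to $x\in\D$ if $\alpha_n=b_x$ for every $n$.

For each $x\in\sigma(u)$, some decreasing sequence in $\Div(u)$ shrinks to $x$. This is clear for $x\in\D$. If $x\in\dD$ is an atom of $\nu_u$, use the measures $n^{-1}\nu_u(\{x\})\delta_x$. Otherwise use $u|\{y:|y-x|<1/n\}$.

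\begin{Lemma}\label{rankone}
If $\alpha_n$ shrinks to $x$ and $x\notin\sigma(\beta)$, then there are unit vectors $\xi_n\in\K_{\alpha_n}$ such that
\[
\big\|\,\|\nu_{\alpha_n}\|^{-1/2}P_\beta P_{\alpha_n}-k_x^\beta\otimes\xi_n\big\|\to0 .
\]
\end{Lemma}

\begin{proof}
We have $\|S_{\alpha_n}-xI\|\to0$ and $\|k_0^{\alpha_n}\|^2/\|\nu_{\alpha_n}\|\to1$. This is immediate for $x\in\D$, and follows from Lemma \ref{small} and \eqref{factor} for $x\in\dD$. With $G_n:=P_\beta|\K_{\alpha_n}$, equation \eqref{Stein} can be rewritten as
\[
G_n=k_x^\beta\otimes k_0^{\alpha_n}+(I-\ol xS_\beta)^{-1}S_\beta G_n(S_{\alpha_n}-xI)^* .
\]
The last term has norm $o(1)\|G_n\|$. Hence $\|G_n\|=O(\|k_0^{\alpha_n}\|)$, and we may take $\xi_n=k_0^{\alpha_n}/\|k_0^{\alpha_n}\|$.
\end{proof}

\subsection{Recovering the order}
For a lattice $L$ with least element $0$ and greatest element $1\ne0$, put $L^\circ:=L\setminus\{0,1\}$.

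\begin{Lemma}\label{order}
Let $L=L_1\times L_2$ be a product of two such lattices. An injection $\Phi$ of $L^\circ$ into a partially ordered set which preserves both comparability and incomparability is increasing or decreasing.
\end{Lemma}

\begin{proof}
For $a<b$ in $L^\circ$, let $[a;b]$ be $+$ or $-$ according as $\Phi a<\Phi b$ or $\Phi a>\Phi b$. Transitivity gives the following rule: two pairs have the same sign if they share their lower element and have incomparable upper elements, or vice versa.

Put $p=(1,0)$ and $q=(0,1)$. For $s\le s'$ in $L_1^\circ$ and $t\in L_2^\circ$, the rule gives
\begin{gather}
[(s,0);p]=[(s,0);(s',1)]=[q;(s',1)],\label{s1}\\
[(s,0);p]=[(s,0);(s,t)]=[(0,t);(s,t)]=[(0,t);q].\label{s2}
\end{gather}
It also gives $[(s,0);p]=[(s',0);p]$ for incomparable $s,s'$. The same identities hold with the factors interchanged. Together they show that all pairs involving $p$ or $q$, and all pairs displayed above, have one sign $\epsilon$.

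Let $a<b$ be any other pair. If $p$ or $q$ is comparable with exactly one of $a,b$, the rule gives $[a;b]=\epsilon$. Suppose that $p$ is comparable with both. If $a<p<b$, use transitivity. If $a=(s,0)$ and $b=(s',0)$, then $[a;b]=[(s,0);(s,1)]=\epsilon$. If $a=(1,t)$ and $b=(1,t')$, then $[a;b]=[(0,t');(1,t')]=\epsilon$. The case of $q$ is symmetric. In the remaining case all coordinates of $a,b$ lie in $L_1^\circ$ or $L_2^\circ$. We may assume that $a_1<b_1$, and then $[a;b]=[(b_1,0);b]=\epsilon$ by \eqref{s2}.
\end{proof}

\subsection{Proof of Theorem \ref{angles}}
The bijection $\Phi$ preserves comparability in both directions. The lattice $\Div(u)$ is a chain exactly when $\nu_u$ is a point mass. In that case either $u\sim z^n$ and $\Div(u)$ has $n+1$ elements, or the mass lies on $\dD$ and $\Div(u)$ is infinite. All functions of the latter kind are equivalent under $\sim$, by \eqref{push}. This proves the theorem for chains.

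Otherwise $\Div(u)$ is the product of two nontrivial lattices $\Div(u|B)$ and $\Div(u|B^c)$. Only $1$ and $u$ are comparable with every element, and the same holds for $v$. By Lemma \ref{order}, the adjustments allowed in the statement make $\Phi$ an order isomorphism.
\medskip

\noindent\textsc{Step 1}: \emph{A point map.} On complemented elements, $\Phi$ is a Boolean isomorphism between the Borel sets modulo $\nu_u$-null sets and the Borel sets modulo $\nu_v$-null sets. Such an isomorphism is induced by a Borel isomorphism $\tau$ between Borel sets of full measure \cite[Thm.~15.10]{Kec}. Let $Y$ be the domain of $\tau$. Since $\beta|B=\beta\wedge(u|B)$, we have
\[
\Phi(\beta|B)=(\Phi\beta)|\tau(B),\qquad \beta\in\Div(u),\ B\subset Y .
\]
A point $x$ is a zero of $u$ of multiplicity $m\ge1$ exactly when $\Div(u|\{x\})$ has $m+1$ elements. So $\tau$ matches the zeros of $u$ with those of $v$, and $\Phi(b_x^i)=b_{\tau x}^i$ for $i\le m$.

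Define $\tilde\nu_\beta(B):=\nu_{\Phi\beta}(\tau(B))$. The measures $\tilde\nu_u$ and $\nu_u$ have the same null sets. Let $J:=d\tilde\nu_u/d\nu_u$. After discarding a null set, we may assume that $Y\cap\D$ is the zero set of $u$, that $\tau(Y\cap\dD)\subset\dD$, and that $0<J<\infty$ on $Y$. By passing to the support of the distribution of $(y,\tau y,J(y))$, we may also assume that each set
\[
B_n(x):=\{y\in Y:|y-x|+|\tau y-\tau x|+|J(y)-J(x)|<1/n\},\qquad x\in Y,
\]
has positive measure.
\medskip

\noindent\textsc{Step 2}: \emph{We show that $\tilde\nu_\beta=J\nu_\beta$ for all $\beta$, and that}
\begin{equation}\label{cross}
|1-\ol{\tau x}\,\tau y|^2=J(x)J(y)\,|1-\ol xy|^2,\qquad x,y\in Y .
\end{equation}
Fix $x\in Y$. Put $\alpha_n=b_x$ if $x\in\D$. Let $\alpha_n$ have measure $n^{-1}\nu_u(\{x\})\delta_x$ if $x$ is a boundary atom, and put $\alpha_n=u|B_n(x)$ otherwise. In each case $\nu_{\alpha_n}$ is carried by $B_n(x)$, the sequence $\alpha_n$ shrinks to $x$, and $\Phi\alpha_n$ shrinks to $\tau x$. For a boundary atom, the last claim holds because the $\Phi\alpha_n$ are decreasing nontrivial divisors of $v|\{\tau x\}$ with meet $1$.

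Call a Borel set $B\subset Y$ \emph{remote} if its closure omits $x$ and the closure of $\tau(B)$ omits $\tau x$. Since $\tau$ is injective, $Y\setminus\{x\}$ is a countable union of remote sets. It has positive measure. For remote $B$, Lemma \ref{rankone} and the preservation of angles give
\[
\frac{c(\alpha_n,\beta|B)^2}{\|\nu_{\alpha_n}\|}\to\|k_x^{\beta|B}\|^2,\qquad
\frac{c(\alpha_n,\beta|B)^2}{\|\tilde\nu_{\alpha_n}\|}\to\|k_{\tau x}^{\Phi(\beta|B)}\|^2 .
\]
Both limits are positive when $\beta|B$ is nontrivial. Therefore $j:=\lim\|\tilde\nu_{\alpha_n}\|/\|\nu_{\alpha_n}\|$ exists in $(0,\infty)$, and $\|k_x^{\beta|B}\|^2=j\,\|k_{\tau x}^{\Phi(\beta|B)}\|^2$ for all $\beta$ and all remote $B$. We claim that
\begin{equation}\label{measures}
\frac{d\nu_\beta(y)}{|1-\ol xy|^2}=j\,\frac{d\tilde\nu_\beta(y)}{|1-\ol{\tau x}\,\tau y|^2}\qquad\text{on }Y\setminus\{x\}.
\end{equation}
For $x\in\dD$ this follows from \eqref{norms}. For $x\in\D$ we have $j=(1-|\tau x|^2)/(1-|x|^2)$, so \eqref{norms} gives $|(\beta|B)(x)|=|\Phi(\beta|B)(\tau x)|$. Taking $B\subset\dD$ and using \eqref{factor} proves \eqref{measures} on $\dD$. Taking $\beta=b_y$, and using
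\[
1-|b_y(x)|^2=\frac{(1-|x|^2)(1-|y|^2)}{|1-\ol xy|^2}
\]
and the preservation of multiplicities, proves it at each zero $y\ne x$.

Comparing \eqref{measures} for $\beta$ and for $u$ shows that $\tilde\nu_\beta=J\nu_\beta$ off $x$. Since $Y$ has at least two points, this holds on all of $Y$. Applied to $\alpha_n$, it gives $j=J(x)$. Now \eqref{measures} with $\beta=u$ yields \eqref{cross} for almost every $y\ne x$. It follows for every $y\ne x$, because each $B_n(y)$ has positive measure. For $y=x$, it is trivial on $\dD$ and follows from the formula for $j$ in $\D$.
\medskip

\noindent\textsc{Step 3}: \emph{The map $\tau$ extends to a hyperbolic isometry.} Give $\mathbb R\times\C$ the Lorentz form $[(s,z),(t,w)]:=st-\Re(z\ol w)$, and set $p(x):=(1+|x|^2,2x)$ for $x\in\D^-$. These vectors lie on distinct rays in the closed forward light cone, and
\[
[p(x),p(y)]=2|1-\ol xy|^2-(1-|x|^2)(1-|y|^2).
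\]
By \eqref{cross}, including its diagonal case, the families $p(x)$ and $p(\tau x)/J(x)$, $x\in Y$, have the same Gram matrix. The span of either family contains a forward timelike vector, namely the sum of two of its members, and is therefore nondegenerate. So the correspondence between the families extends to a linear isometry of their spans. By Witt's theorem it extends to a Lorentz transformation $\Gamma$, which preserves the forward cone.

The map $x\mapsto p(x)/(1-|x|^2)$ identifies $\D$ with the hyperboloid model of the hyperbolic plane. Hence there is a hyperbolic isometry $\psi$ with $\Gamma p(x)=p(\psi(x))/|\psi'(x)|$ on $\D$, and by continuity on $\D^-$. Thus $\tau=\psi$ and $J=|\psi'|$ on $Y$. By Step 2 and \eqref{push}, $|\Phi\beta|\circ\psi=|\beta|$ for every $\beta$. The case $\beta=u$ gives $u\sim v$ or $u\sim v^\#$.\qed

\section{Spatial isomorphisms of Sedlock algebras}

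Here is our main result.

\begin{Theorem}\label{main}
Let $\Theta_1,\Theta_2$ be nonconstant Schur functions, let $a_1,a_2\in\widehat\C\setminus\dD$, and put $\mathcal A_i:=\B_{\Theta_i}^{a_i}$. The following are equivalent.
\begin{enumerate}
\item $\mathcal A_1\cong\mathcal A_2$.
\item Some unitary carries $\Lat\mathcal A_1$ onto $\Lat\mathcal A_2$.
\item $(\Theta_1)_{a_1}\sim(\Theta_2)_{a_2}$.
\end{enumerate}
There is an angle-preserving bijection from $\Lat\mathcal A_1$ to $\Lat\mathcal A_2$ if and only if $\mathcal A_1\cong\mathcal A_2$ or $\mathcal A_1\cong\mathcal A_2^*$.

If $\sigma((\Theta_1)_{a_1})$ has at least three points, then every unitary $U$ which carries $\Lat\mathcal A_1$ into $\Lat\mathcal A_2$ satisfies $U\mathcal A_1U^*=\mathcal A_2$.
\end{Theorem}

Two more lemmas are needed. The first uses the unitary matrix which appears in And\^o's dilation of a commuting pair \cite{Ando}. It already gives a short proof of \eqref{GRW} for Schur functions.

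\begin{Lemma}\label{commute}
If $T\in\B_u$ and $I-TT^*=l\otimes l$ with $l\ne0$, then $T=\psi(S_u)$ for a disk automorphism $\psi$.
\end{Lemma}

\begin{proof}
Write $S=S_u$ and $k=k_0^u$. Computing $I-(ST)(ST)^*$ in two ways gives
\[
k\otimes k+Sl\otimes Sl=l\otimes l+Tk\otimes Tk .
\]
So the pairs $(k,Sl)$ and $(l,Tk)$ differ by a $2\times2$ unitary matrix:
\[
l=pk+qSl,\qquad Tk=\zeta(-\ol qk+\ol pSl),\qquad |p|^2+|q|^2=|\zeta|=1 .
\]
Since $S$ has no unimodular eigenvalue, $|q|<1$. Then $l=p(I-qS)^{-1}k$, and $Tk=\psi(S)k$ with $\psi=\zeta b_{\ol q}$.

By Proposition \ref{lattice}, $\K_u\ominus\ol{\B_uk}=\K_\alpha$ for some $\alpha$. As $k_0^\alpha=P_\alpha k=0$, this $\alpha$ is trivial. Thus $k$ is cyclic, and hence separating, for the abelian algebra $\B_u$. So $T=\psi(S)$.
\end{proof}

The proof of the second lemma is a discrete form of the triangular model of Ahern and Clark \cite{AC}.

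\begin{Lemma}\label{irred}
If $\sigma(u)$ has more than one point, then an operator $Q$ on $\K_u$ which commutes with every $P_\alpha$, $\alpha\in\Div(u)$, is scalar.
\end{Lemma}

\begin{proof}
Partition $\D^-$ into finitely many sets of small diameter. This writes $u$ as a join of nontrivial divisors $\beta$, each of whose spectra omits a point of $\dD$ and a point of $\sigma(u)$. The spaces $\K_\beta$ span $\K_u$. It suffices to show that $Q$ is scalar on each of them, since $P_\beta P_{\beta'}\ne0$ then forces the scalars to agree.

Fix such a $\beta$ and $x\in\sigma(u)\setminus\sigma(\beta)$. Take divisors $\alpha_n$ shrinking to $x$. By Lemma \ref{rankone},
\[
\|\nu_{\alpha_n}\|^{-1}P_\beta P_{\alpha_n}P_\beta\to k_x^\beta\otimes k_x^\beta .
\]
So $k_x^\beta$ is an eigenvector of $Q$. Hence $Q$ is scalar on the closed span $M$ of the vectors $P_\gamma k_x^\beta=k_x^\gamma$, $\gamma\preceq\beta$. We show that $M=\K_\beta$.

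Given $\epsilon>0$, we can factor $\beta=\beta_1\cdots\beta_m$ so that the $E_{\beta_i}$ are disjoint and $\|S_{\beta_i}-y_iI\|\le\epsilon$ for some $y_i\in\sigma(\beta)$. To do so, cover $\sigma(\beta)\cap\dD$ by finitely many open disks of radius $\epsilon/3$ centered in that set. Split off finitely many single Blaschke factors, so that the remaining zeros lie in these disks and have total mass at most $\epsilon^2/9$. Divide the rest of $\nu_\beta$ into finitely many pieces, each carried by one disk and of mass at most $\epsilon^2/9$. Here the singular boundary part may be divided by scaling, and the absolutely continuous part by restriction to sets. Lemma \ref{small} applies to each piece.

Put $\gamma_i:=\beta_1\cdots\beta_{i-1}$. By \eqref{split},
\begin{equation}\label{sum}
k_\lambda^\beta=\sum_i\ol{\gamma_i(\lambda)}\,W_{\gamma_i}k_\lambda^{\beta_i}
\end{equation}
is an orthogonal sum. For $\lambda=x$ its partial sums belong to $M$ and $\gamma_i(x)\ne0$, so $W_{\gamma_i}k_x^{\beta_i}\in M$. For fixed $\lambda\in\D$, \eqref{kernel} gives
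\[
k_\lambda^{\beta_i}=(I-\ol\lambda S_{\beta_i})^{-1}(I-\ol xS_{\beta_i})k_x^{\beta_i}
=\Big(\frac{1-\ol xy_i}{1-\ol\lambda y_i}\,I+O(\epsilon)\Big)k_x^{\beta_i}.
\]
The scalar here is bounded away from zero, uniformly in $i$ and $\epsilon$, because $x\notin\sigma(\beta)$. So the distance from $k_\lambda^{\beta_i}$ to $\C k_x^{\beta_i}$ is $O(\epsilon)\|k_\lambda^{\beta_i}\|$. Adding these orthogonal errors in \eqref{sum} shows that $\operatorname{dist}(k_\lambda^\beta,M)=O(\epsilon)\|k_\lambda^\beta\|$. Thus $k_\lambda^\beta\in M$ for all $\lambda\in\D$.

A vector in $\K_\beta\ominus M$ therefore has the form $0\oplus g$. The function $\ol\beta w_\beta g$ is orthogonal to $H^2$ and vanishes on an arc, so it is zero. Hence $g=0$.
\end{proof}

\begin{Proposition}\label{into}
Suppose that $\sigma(u)$ has at least three points and that a unitary $U:\K_u\to\K_v$ carries $\Lat\B_u^*$ into $\Lat\B_v^*$. Then $U^*S_vU=\psi(S_u)$ for a disk automorphism $\psi$. Consequently $U\B_uU^*=\B_v$ and $u\sim v$.
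\end{Proposition}

\begin{proof}
Put $T:=U^*S_vU$ and $l:=U^*k_0^v$. For $\alpha\in\Div(u)$ write $U\K_\alpha=\K_{\alpha'}$, $T_\alpha:=P_\alpha T|\K_\alpha$, and $l^\alpha:=P_\alpha l$. Then $U$ carries $T_\alpha$ to $S_{\alpha'}$ and $l^\alpha$ to $k_0^{\alpha'}$. By \eqref{Stein},
\begin{equation}\label{Stein2}
G-T_\beta GT_\alpha^*=l^\beta\otimes l^\alpha,\qquad G=P_\beta|\K_\alpha .
\end{equation}

\noindent\textsc{Claim}: If $\beta\preceq u$, and $\sigma(\beta)$ has at least two points but omits some $x\in\sigma(u)$, then $T_\beta$ commutes with $S_\beta$.
\medskip

Assume the claim for now. Choose three points of $\sigma(u)$ and small disjoint open disks $O_1,O_2$ about two of them. The divisors $u|(\D^-\setminus O_i)$ satisfy the hypothesis of the claim, and their join is $u$. So $T^*$ and $S_u^*$ commute on two subspaces which span $\K_u$. Lemma \ref{commute} gives $T=\psi(S_u)$, and the remaining assertions follow from \eqref{Upsi}.

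To prove the claim, let $\mathcal A$ be the closed algebra of operators on $\K_\beta$ whose adjoints leave every $\K_\gamma$, $\gamma\preceq\beta$, invariant. Proposition \ref{lattice}, applied to $\beta$ and $\beta'$, shows that $\mathcal A$ contains $\{S_\beta\}'$ and $\{T_\beta\}'$. By Lemma \ref{irred}, a unitary which belongs to $\mathcal A$ together with its inverse is scalar. By \eqref{Upsi}, we are free to compose $u$ and $v$ with disk automorphisms.
\medskip

\noindent\textsc{Case 1}: $x\in\D$. The space $U\K_{b_x}$ is one-dimensional, so it equals $\K_{b_{x'}}$ for some $x'\in\D$. We may assume that $x=x'=0$. Then $k_0^u=e=k_0^v$, and $Ue$ is a unimodular multiple of $e$. Hence $T_\beta T_\beta^*=S_\beta S_\beta^*$ and $|\beta'(0)|=|\beta(0)|\ne0$. Both operators are thus invertible, and $S_\beta^{-1}T_\beta$ is a unitary which lies in $\mathcal A$ with its inverse. It is scalar.
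\medskip

\noindent\textsc{Case 2}: $x\in\dD$. Put $k:=k_x^\beta$, and let $\Pi$ project $\K_\beta$ onto $\K_\beta\ominus\C l^\beta$. Take decreasing divisors $\alpha_n$ which shrink to $x$. Multiplying \eqref{Stein2} by $\Pi$ and using Lemma \ref{rankone}, we get
\[
\|\Pi k\otimes\xi_n-\Pi T_\beta k\otimes T_{\alpha_n}\xi_n\|\to0 .
\]
The meet of the $\alpha_n$ is $1$, so $P_{\alpha_n}\to0$ strongly. Hence $\|I-T_{\alpha_n}^*T_{\alpha_n}\|=\|l^{\alpha_n}\|^2\to0$ and $\|T_{\alpha_n}\xi_n\|\to1$. It follows that $\|\Pi k\|=\|\Pi T_\beta k\|$ and $\Pi k\in\C\,\Pi T_\beta k$. So $(I-\zeta T_\beta)k\in\C l^\beta$ for some $\zeta\in\dD$. After composing $v$ with a rotation, we have
\[
Rk=t\,l^\beta,\qquad R:=I-T_\beta .
\]
Since $T_\beta$ is completely nonunitary, $R$ is injective and $t\ne0$.

Set $N:=|t|^{-2}(I+\ol xS_\beta)(I-\ol xS_\beta)^{-1}$ and $Z:=I+T_\beta-RN$. Then $N+N^*=2|t|^{-2}k\otimes k$, and
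\[
(I+T_\beta)R^*+R(I+T_\beta)^*=2\,l^\beta\otimes l^\beta=R(N+N^*)R^* .
\]
In other words $ZR^*+RZ^*=0$, so
\begin{equation}\label{ZZ}
(Z+sR)(Z+sR)^*=(Z-sR)(Z-sR)^*,\qquad s>1 .
\end{equation}

We check that $Z\pm sR$ are invertible in $\mathcal A$ for large $s$. Let $r:=(s-1)/(s+1)$ and $D_\pm:=I+T_\beta\pm sR$. Then
\[
D_+=(1+s)(I-rT_\beta),\qquad D_-=b_r(T_\beta)D_+ .
\]
Von Neumann's inequality gives $\|D_+^{-1}R\|\le1/s$. Hence
\[
\|k_r^{\beta'}\|=\|(I-rT_\beta)^{-1}l^\beta\|=|t|^{-1}(1+s)\|D_+^{-1}Rk\|
\]
stays bounded as $s\to\infty$. By \eqref{norms}, $|\beta'(r)|\to1$. By \eqref{resolvent}, for large $s$ the operator $D_-$ is invertible and $\|D_-^{-1}R\|\le2/s$. Since $Z\pm sR=D_\pm(I-D_\pm^{-1}RN)$, a Neumann series supplies the inverses in $\mathcal A$.

By \eqref{ZZ}, $(Z+sR)^{-1}(Z-sR)$ is unitary, so it is scalar. It is not $I$, because $R\ne0$. Thus $Z=\mu R$ for some $\mu\in\C$, which says that $R(N+(\mu+1)I)=2I$. The injective operator $R$ is therefore invertible, and its inverse commutes with $S_\beta$. So $T_\beta$ commutes with $S_\beta$.
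\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{reduce} we may take $\mathcal A_1=\B_u^*$ and $\mathcal A_2=\B_v^*$, where $u^\#=(\Theta_1)_{a_1}$ and $v^\#=(\Theta_2)_{a_2}$. Condition (iii) becomes $u\sim v$, and the last assertion of the theorem is Proposition \ref{into}.

The implication (iii)$\Rightarrow$(i) follows from \eqref{Upsi}, and (i)$\Rightarrow$(ii) is clear. Assume (ii). If $\sigma(u)$ has at least three points, Proposition \ref{into} gives (iii). If not, a disk automorphism moves $\sigma(u)$ into $[-1,1]$, so $u\sim u^\#$ by \eqref{push}. Theorem \ref{angles} then gives (iii).

Finally, by Theorem \ref{angles} and the existence of the maps $V_\psi$, an angle-preserving bijection exists exactly when $u\sim v$ or $u\sim v^\#$. Since $\mathcal A_2^*\cong\B_{v^\#}^*$, the equivalence of (i) and (iii) finishes the proof.
\end{proof}

\begin{Example}
Three points cannot be replaced by two in Theorem \ref{main}. Fix $0<r<1$, and let $u=zb_r^2$ and $v=zb_rb_{-r}$. Choose orthonormal bases adapted to the chains
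\[
\K_{b_r}\subset\K_{b_r^2}\subset\K_u,\qquad \K_{b_r}\subset\K_{b_rb_{-r}}\subset\K_v .
\]
By \eqref{norms}, the coordinates of $e$ have squared moduli $1-r^2$, $r^2-r^4$, $r^4$ in both bases. So a unitary matches the two chains and fixes $e$. Each nonzero member of $\Lat\B_u^*$ is a join of members of the first chain and $\K_z=\C e$. This unitary therefore carries $\Lat\B_u^*$ into $\Lat\B_v^*$, although $u\not\sim v$.
\end{Example}

\begin{Example}
The adjoint cannot be omitted from the statement about angles. Let $u$ be a Blaschke product of degree three whose zeros are the vertices of a nondegenerate scalene hyperbolic triangle. Then $u\not\sim u^\#$, so $\B_u\not\cong\B_u^*$. Nevertheless, there is an angle-preserving bijection between their lattices.
\end{Example}

\begin{Remark}
Conditions (i) and (ii) of Theorem \ref{main} remain equivalent when parameters on $\dD$ are allowed. A maximal abelian selfadjoint algebra is generated by the projections onto its invariant subspaces, which settles the case $a_1,a_2\in\dD$. Except in dimension one, its lattice contains two nonzero orthogonal subspaces. This never happens for $\Lat\B_\Theta^a$ with $a\notin\dD$.
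\end{Remark}

\section{Isometric isomorphisms}

We finish by showing that the norm of a Sedlock algebra also determines it.

\begin{Theorem}\label{isom}
Let $\Theta_1,\Theta_2$ be nonconstant Schur functions and let $a_1,a_2\in\widehat\C$. Every surjective complex-linear isometry $\Lambda:\B_{\Theta_1}^{a_1}\to\B_{\Theta_2}^{a_2}$ has the form
\[
\Lambda(A)=\Omega\,UAU^*,
\]
where $U$ is a unitary with $U\B_{\Theta_1}^{a_1}U^*=\B_{\Theta_2}^{a_2}$ and $\Omega\in\B_{\Theta_2}^{a_2}$ is unitary. If $a_2\notin\dD$, then $\Omega$ is scalar.
\end{Theorem}

No weak continuity is assumed. In its place we use the Schur algorithm, in both of the following lemmas.

\begin{Lemma}\label{generator}
If $\Lambda:\B_u\to\B_v$ is an isometric algebra isomorphism, then $\Lambda(S_u)=\phi(S_v)$ for a disk automorphism $\phi$.
\end{Lemma}

\begin{proof}
The case in which $S_u$ and $S_v$ are scalar is clear, so assume that they are not. Write $\Lambda(S_u)=A_{\phi,\eta}$ with $\|M_{\phi,\eta}\|\le1$.

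We first show that $|\eta|=1$ almost everywhere on $E_v$. Otherwise there is a set $X\subset E_v$ of positive measure on which $w_v$ is bounded and $|\eta|\le r<1$. Let $Q:=\Lambda^{-1}(A_{0,1_X})$. This is an idempotent, and
\[
\|S_u^nQ\|=\|A_{0,\eta^n1_X}\|=O(r^n).
\]
Since $S_u^n$ is isometric on a subspace of codimension at most $n$, $Q$ has finite rank. Then $Q\B_u=Q\B_uQ$ is finite dimensional. But its image contains $A_{0,g}$ for every $g\in L^\infty(X)$, a contradiction.

The second row of $M_{\phi,\eta}$ has length at most one, so $\eta=\phi$ on $E_v$. Thus $\Lambda(S_u)=\phi(S_v)$. Likewise $\Lambda^{-1}(S_v)=\chi(S_u)$. Here $\phi$ and $\chi$ are nonconstant Schur functions.

Put $d=\chi(0)$ and write $b_d\circ\chi=z\chi_1$, where $\|\chi_1\|_\infty\le1$. Choose a contractive lift $M_{h,g}$ of $\Lambda(\chi_1(S_u))$. Then
\[
b_d(S_v)=\Lambda(S_u\chi_1(S_u))=A_{\phi h,\phi g}.
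\]
We claim that $b_d=\phi h$. If $v$ is not inner, then $b_d=\phi g$ on $E_v$. Hence $|g|=1$ and, as above, $g=h$ on this set of positive measure. If $v$ is inner, we use Sarason's maximal vector argument \cite{Sar67}. The contraction $b_d(S_v)$ has defect one and $\dim\K_v\ge2$, so it preserves the norm of some nonzero $f\in\K_v$. Then $b_df=P_v(b_df)=P_v(\phi hf)=\phi hf$.

Thus $\phi$ is a nonconstant inner divisor of $b_d$, and hence a disk automorphism.
\end{proof}

\begin{Lemma}\label{fixed}
An isometric algebra automorphism $\Lambda$ of $\B_u$ which fixes $S:=S_u$ is the identity.
\end{Lemma}

\begin{proof}
The lifts of a given operator form a weakly closed set. Taking a cluster point gives the following observation: if $A$ has uniformly bounded lifts whose upper left entries lie in $f+z^nH^\infty$, $n=1,2,\dots$, then $A=A_{f,\eta}$ for some $\eta$.

Let $\mathcal J:=\{\eta\in L^\infty(E_u):w_u\eta\in L^\infty\}$. For $\eta\in\mathcal J$ we have $\Lambda(A_{0,\eta})=S^n\Lambda(A_{0,\ol z^n\eta})$ for all $n$. The observation shows that $\Lambda(A_{0,\eta})=A_{0,L\eta}$ for a unique $L\eta\in\mathcal J$. The same applies to $\Lambda^{-1}$, so $L$ is an algebra automorphism of $\mathcal J$. It satisfies $L(g\eta)=gL\eta$ for trigonometric polynomials $g$. Since $\|L(g\eta)\|_\infty\le\|g\|_\infty\|M_{0,\eta}\|$, this identity extends to all $g\in C(\dD)$.

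Let $X\subset E_u$ be a nonempty compact set on which $w_u$ is bounded. The idempotent $L1_X$ is annihilated by $\operatorname{dist}(\,\cdot\,,X)$, so $L1_X\le1_X$. The same holds for $L^{-1}$, and therefore $L1_X=1_X$. If $\eta\in\mathcal J$ agrees on $X$ with some $g\in C(\dD)$, then
\[
1_XL\eta=L(g1_X)=g1_X=1_X\eta .
\]
By Lusin's theorem, $L$ is the identity.

Next we show, by induction on $n$, that whenever $f\in H^\infty$ and $\|f\|_\infty\le1$, the operator $\Lambda(f(S))$ has a contractive lift with upper left entry in $f+z^nH^\infty$. For $n=0$ this is commutant lifting, and for constant $f$ it is clear. Otherwise write $f=b_{-d}\circ(zf_1)$, with $d=f(0)$ and $\|f_1\|_\infty\le1$. Let $Y$ be a contractive lift of $\Lambda(f_1(S))$ with entry in $f_1+z^nH^\infty$. Then $b_{-d}(M_zY)$ is a contractive lift of
\[
b_{-d}\big(S\Lambda(f_1(S))\big)=\Lambda(f(S)),
\]
and its entry lies in $f+z^{n+1}H^\infty$.

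The observation now gives $\Lambda(f(S))=A_{f,\eta}$ for some $\eta$. Multiplying by $A_{0,1_X}$ and using that $L$ is the identity shows that $\eta=f$ on $E_u$. So $\Lambda$ fixes $f(S)$. Since $A_{\phi,\eta}=\phi(S)+A_{0,\eta-\phi}$, it fixes all of $\B_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isom}]
Arazy and Solel \cite{AS} proved the following about a surjective linear isometry $\Lambda:\mathcal A_1\to\mathcal A_2$ of unital norm closed operator algebras. The operator $\Omega:=\Lambda(I)$ is a unitary in $\mathcal A_2\cap\mathcal A_2^*$, and $\Omega^*\Lambda$ is a Jordan isomorphism which maps $\mathcal A_1\cap\mathcal A_1^*$ onto $\mathcal A_2\cap\mathcal A_2^*$ and preserves adjoints there. Our algebras are abelian, so $\Omega^*\Lambda$ is multiplicative.

The range and kernel of a projection in $\B_v$ are orthogonal members of $\Lat\B_v^*$, so one of them is zero. Hence the von Neumann algebra $\B_v\cap\B_v^*$ is $\C I$. This shows that $\Omega$ is scalar when $a_2\notin\dD$. We may now assume that $\Lambda$ is an isometric algebra isomorphism.

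If either parameter lies on $\dD$, then both algebras are selfadjoint and $\Lambda$ is a $*$-isomorphism. Both are maximal abelian, and a $*$-isomorphism between maximal abelian selfadjoint algebras is unitarily implemented \cite[Thm.~9.3.1]{KR}.

Otherwise \eqref{reduce} lets us assume that $\Lambda:\B_u\to\B_v$. By Lemma \ref{generator} and \eqref{Upsi}, after composing with a spatial isomorphism we have $\Lambda(S_u)=S_v$. Then $|u|=|v|$ in $\D$ by \eqref{resolvent}. So $v/u$ is a unimodular constant, $\K_v=\K_u$, and $S_v=S_u$. Lemma \ref{fixed} completes the proof.
\end{proof}

\begin{Corollary}
Conditions \textup{(i)--(iii)} of Theorem \ref{main} hold if and only if $\B_{\Theta_1}^{a_1}$ and $\B_{\Theta_2}^{a_2}$ are isometric as complex Banach spaces. In particular, for nonconstant inner functions $u,v$, the spaces $H^\infty/uH^\infty$ and $H^\infty/vH^\infty$ are linearly isometric if and only if $u\sim v$.
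\end{Corollary}

\begin{proof}
Combine Theorems \ref{main} and \ref{isom}. For the second statement, use the isometric identification of $H^\infty/uH^\infty$ with $\B_u$ \cite{Sar67}.
\end{proof}

\end{document}
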